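# Coexistence of Slow and Fast Traveling Waves in Fluid Mixtures at Arbitrarily Weak Soret Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Traveling wave convection in binary mixtures between rigid, impermeable plates is constructed from the untruncated field equations in the limit of small Lewis number $L$ and separation ratio $\psi$. One formula gives the bifurcation diagram from nearly harmonic fast waves to well mixed slow ones, for every Prandtl number. For small Prandtl numbers and an interval of ratios $L/|\psi|$ the diagram is proved to be S-shaped. At least three waves then coexist, however weak the Soret coupling, and the ratio of their speeds can be made arbitrarily large. Scaling functions for flow intensity, frequency, and mixing are derived as well. The stability of the waves is not determined.

---

When a liquid mixture with negative separation ratio $\psi$ is heated from below, thermodiffusion builds a concentration gradient that opposes the thermal buoyancy. The flow stirs this gradient, diffusion smooths it, and the resulting concentration field acts back on the flow. Traveling waves (TWs) of convection rolls are the best known outcome [1–3]. Hollinger, Büchel, and Lücke [4] found numerically that a slow and a fast stable TW coexist for $\psi\lesssim-0.4$, at Lewis number $L=0.01$ and Prandtl number $\sigma=10$. Their additional folds did not appear in later computations at weaker coupling [5]. Analytical work includes small amplitude expansions [6] and a few-mode model [7]. Closest to the present approach is that of Bensimon, Pumir, and Shraiman [8]. They expanded about the rolls of the pure fluid, kept the concentration field nonlinear, and obtained the TW branch numerically for $|\psi|\sim L^2$.

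In this Letter we show that the coexistence of slow and fast TWs does not require strong Soret coupling. We combine the expansion idea of Ref. [8] with streamline averaging [9] and an exact energy balance. This yields the TW branch for $L\lesssim|\psi|\to0$, including its strongly nonlinear part, together with an existence proof. For small $\sigma$ the branch folds at least twice. To our knowledge this is the first proof of such a multiplicity from the field equations. We also obtain limiting scaling functions, which show that the linear relation between mixing and frequency [4,5] is approximate.

We consider two-dimensional rolls of wavelength $\lambda=2$, in the units of Refs. [3–5]. Temperature and concentration are written as $T=-z+\theta$ and $C=|\psi|c$, with $\psi<0$. At Rayleigh number $R$, a TW with phase velocity $v$ and solenoidal velocity $\mathbf u=(u,w)$ obeys

$$\sigma^{-1}(\mathbf u-v\mathbf e_x)\cdot\nabla\mathbf u=-\nabla P+\nabla^2\mathbf u+R(\theta+|\psi|c)\,\mathbf e_z,\tag{1a}$$
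$$(\mathbf u-v\mathbf e_x)\cdot\nabla\theta=w+\nabla^2\theta,\tag{1b}$$
$$(\mathbf u-v\mathbf e_x)\cdot\nabla c=L\nabla^2(c+T).\tag{1c}$$

At $z=\pm1/2$ we impose $\mathbf u=0$, $\theta=0$, and $\partial_z(c+T)=0$. Brackets denote cell averages, and $\langle c\rangle=0$. One-dimensional integrals without limits run over $(-1/2,1/2)$. The mixing number is $M=(12\langle c^2\rangle)^{1/2}$.

Let $R_0\simeq1708$ be the threshold of the pure fluid at this wavelength. Let $X$ be the space of $H^1$ fields $U=(\mathbf u,\theta)$ that vanish at the plates and have $\nabla\cdot\mathbf u=0$. We use the following classical facts [10]. The quadratic form

$$Q(U)=\langle|\nabla\mathbf u|^2+R_0|\nabla\theta|^2-2R_0w\theta\rangle$$

is nonnegative on $X$. Its kernel is spanned by the marginal roll $U_0$ and by $\partial_xU_0$, and it is coercive on their $L^2$ complement $X_\perp$. The roll has the stream function $f(z)\cos\pi x$. Here $f$ is even, analytic, and positive between the plates, and $f=f'=0<f''$ at the plates. We set

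$$W=\langle w_0^2\rangle,\qquad n_0=\langle w_0\theta_0\rangle,\qquad \tau=\sigma^{-1}\langle|\partial_x\mathbf u_0|^2\rangle+R_0\langle(\partial_x\theta_0)^2\rangle .$$

Let $B$ be the bilinear form of $Q$. Equations (1a,b) say that, for all $V\in X$,

$$B(U,V)=\mathcal N(U,v)[V]+\langle[(R-R_0)\theta+R|\psi|c]\,w_V\rangle,\tag{2}$$
$$\mathcal N(U,v)[V]=-\langle\sigma^{-1}\mathbf u_V\cdot[(\mathbf u-v\mathbf e_x)\cdot\nabla]\mathbf u+R_0\theta_V(\mathbf u-v\mathbf e_x)\cdot\nabla\theta\rangle .$$

For any given $U$ and $v$, the linear equation (1c) has a unique solution, which depends continuously on them. Multiplying it by $c$ and by $z$ gives

$$\langle|\nabla c|^2\rangle\le\langle|\nabla T|^2\rangle,\qquad\langle wc\rangle=-L(1-\langle\partial_zc\rangle).\tag{3}$$

Since $\mathcal N(U,v)[U]=0$, Eq. (2) with $V=U$ becomes the exact balance

$$(R-R_0)\langle w\theta\rangle=Q(U)+R|\psi|L\,(1-\langle\partial_zc\rangle).\tag{4}$$

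Thus the excess heating pays for two things: the distortion of the marginal roll, and the mixing of the Soret stratification.

To describe the concentration field we need the streamlines in the comoving frame. For a roll $AU_0$ traveling with velocity $v=A\delta$, they are the level lines of

$$\Psi_\delta=f(z)\cos\pi x+\delta z .$$

The parameter $\delta$ is inversely proportional to the ratio $w_{max}/v$ of Ref. [4].

Being analytic, $\Psi_\delta$ has finitely many critical values. We exclude these and the wall values $\pm\delta/2$. On the level $\Psi_\delta=\delta s$ one has $\cos\pi x=\delta(s-z)/f(z)$. For $|s|<1/2$ the right side runs from $+\infty$ to $-\infty$ and vanishes only at $z=s$. Hence exactly one component of this level is open, that is, winds around the periodic cell, and $\Psi_\delta$ increases toward its upper side. All other streamlines are closed.

On the open streamline $s$ we split the circulation into horizontal and vertical parts,

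$$\Gamma(s)=\oint|\nabla\Psi_\delta|\,dl=\Gamma_h+\Gamma_v,\qquad \Gamma_h=\oint|\partial_z\Psi_\delta|\,|dx|,\qquad\Gamma_v=\oint|\partial_x\Psi_\delta|\,|dz|,$$

and define

$$\rho(\delta)=\int\frac{\Gamma_v}{\Gamma}\,ds,\qquad m(\delta)=\int\frac{2\delta}{\Gamma}\,ds .\tag{5}$$

Let $c_\delta(x,z)$ be the integral of $2\delta\,ds/\Gamma$ over the open streamlines that pass below $(x,z)$, minus its mean. Its gradient is $(2/\Gamma)\nabla\Psi_\delta$ on open streamlines and zero on closed ones. This gives the concentration plateaus known from simulations [3,5]. From the definition and the coarea formula,

$$|c_\delta|\le m,\qquad\langle\partial_zc_\delta\rangle=m,\qquad\langle w_0\partial_xc_\delta\rangle=\delta\rho,\qquad\langle w_0c_\delta\rangle=0 .\tag{6}$$

The force that distorts the roll is

$$F_\delta[V]=\mathcal N(U_0,\delta)[V]+\frac\tau\rho\langle c_\delta w_V\rangle .$$

It vanishes on the kernel of $Q$, by (6) and because $\mathcal N(U_0,\delta)[\partial_xU_0]=\delta\tau$. We measure it by $\|F\|_*^2=\sup_{V\in X_\perp}F[V]^2/Q(V)$ and define

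$$H(\delta)=\rho\,\|F_\delta\|_*^2+\mu\,\frac{1-m}{\rho},\qquad\mu=\frac{\tau^2\ell}{R_0},\qquad\ell=\frac L{|\psi|}.\tag{7}$$

**Result 1.** *Fix $\sigma>0$, a bound $\ell_{max}$, and a compact interval $I\subset(0,\infty)$. For all sufficiently small $|\psi|$ and all $0<\ell\le\ell_{max}$, Eqs. (1) have a connected set of TW solutions on which $\delta=v/A$ takes every value in $I$. Here $A$ is the amplitude of $U_0$ in $U$. As $\psi\to0$, uniformly on this set,*

$$\frac R{R_0}-1=|\psi|\left[\frac{H(\delta)}{\tau n_0}+o(1)\right],\tag{8}$$
$$\frac{\langle w^2\rangle}{v_H^2}\to\rho,\qquad\frac{v^2}{v_H^2}\to\frac{\delta^2\rho}W,\qquad M^2\to12\langle c_\delta^2\rangle,\tag{9}$$

*where $v_H^2=R_0|\psi|W/\tau$.*

The velocity $v_H$ is the Hopf phase velocity to leading order. The first term of (7) is negligible for $|\psi|\sim L^2$, but it is essential here.

The proof has two steps. First we show that $c_\delta$ is the limit of the concentration field even if the flow is slightly perturbed. Write $\{\Psi,c\}=\partial_x\Psi\,\partial_zc-\partial_z\Psi\,\partial_xc$. Suppose that

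$$\{\Psi_n,c_n\}=D_n\nabla^2(c_n+T_n),$$

with no flux through the plates and with $\Psi_n$ constant on each plate. Let $0<D_n\to0$, $\Psi_n\to\Psi_\delta$ in $H^2$ (hence uniformly), and $T_n\to-z$ in $H^1$. By (3), a subsequence of $c_n$ converges weakly in $H^1$. Its limit satisfies $\{\Psi_\delta,c\}=0$, so $c=\Phi(\Psi_\delta)$ on each band of regular streamlines.

Choose a smooth $G$ whose derivative is supported strictly inside the range of $\Psi_\delta$ on one band. Let $g_n=G(\Psi_n)$ on this band, continued by constants on its two sides. For large $n$, uniform convergence gives $g_n\in H^1$. Moreover $\{\Psi_n,g_n\}=0$ exactly, so that

$$\langle\nabla g_n\cdot\nabla(c_n+T_n)\rangle=0,$$

however small $D_n$ is. In the limit, since $G$ is arbitrary,

$$\Phi'\oint|\nabla\Psi_\delta|\,dl=\oint n_z\,dl,\qquad\mathbf n=\nabla\Psi_\delta/|\nabla\Psi_\delta| .$$

The right side is 2 on open streamlines and 0 on closed ones. The excluded levels have zero area, so $c=c_\delta$. Thus the whole sequence converges to $c_\delta$, weakly in $H^1$ and strongly in $L^2$. A diagonal argument shows that $c_\delta$, $\rho$, and $m$ are continuous in $\delta$, and that the convergence is uniform for $\delta\in I$.

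In the second step we solve (2). Put

$$\varepsilon=|\psi|^{1/2},\quad A=\varepsilon a,\quad v=A\delta,\quad R=R_0+\varepsilon^2R_1,\quad U=A\hat U,\quad\hat U=U_0+AU_1,$$

with $U_1\in X_\perp$, and let $c$ solve (1c). It suffices to impose (2) for $V=\partial_xU_0$, for $V\in X_\perp$, and for $V=U$, since these span $X$. The three conditions are

$$a^2=\frac{R\langle w_0\partial_xc\rangle}{\mathcal N(\hat U,\delta)[\partial_xU_0]+(\varepsilon R_1/a)\langle\hat\theta\,\partial_xw_0\rangle},\tag{10a}$$
$$B(U_1,V)=\mathcal N(\hat U,\delta)[V]+\frac{\varepsilon R_1}a\langle\hat\theta w_V\rangle+\frac R{a^2}\langle cw_V\rangle,\tag{10b}$$
$$R_1\langle\hat w\hat\theta\rangle=a^2Q(U_1)+\frac{R\ell}{a^2}(1-\langle\partial_zc\rangle).\tag{10c}$$

Given $(a,U_1,R_1)$, compute $\hat U$ and $c$. Then update $a$, $U_1$, and $R_1$ in turn from the left sides of (10), using each new value in the later equations. This map is continuous. It is compact because $H^1$ embeds compactly in $L^4$.

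The first step applies with $D=L/A=\varepsilon\ell/a$. Hence, as $\varepsilon\to0$, the map tends to the constant map

$$a^2=R_0\rho/\tau,\qquad B(U_1,\cdot)=F_\delta,\qquad R_1=R_0H/(\tau n_0).\tag{11}$$

The convergence is uniform in $\delta$ and $\ell$, and on bounded sets with $a$ bounded away from zero. Take such a set that is closed and convex and contains a neighborhood of all the values (11). For small $\varepsilon$ it is mapped into itself.

A continuous compact family of self-maps of a closed convex set, parametrized by an interval, has a connected set of fixed points covering that interval [11]. These fixed points solve (1), and they converge to (11). This proves Result 1.

We now determine the two ends of the curve $H(\delta)$, starting with the slow waves, $\delta\to0$. Let $d(z)=1/2-|z|$, so that $f\asymp d^2$ and $f'=O(d)$. The sign $\asymp$ means equality up to positive bounded factors. Four estimates are needed.

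*(i)* Suppose $d(s)>C_1\delta$, with a sufficiently large constant $C_1$. Then $f(z)>\delta|s-z|$ for all $z$ between $s$ and the midplane, and also for $|z|\le1/4$. The streamline therefore crosses the bulk, where $|\partial_x\Psi_\delta|=\pi[f^2-\delta^2(s-z)^2]^{1/2}$, and $\Gamma_v$ is bounded below. Such streamlines contribute $O(\delta)$ to $m$.

*(ii)* The other open streamlines lie in the set $\big||\Psi_\delta|-\delta/2\big|\le C_1\delta^2$. At height $z$ this confines $x$ to a set of measure $O(\min\{1,\delta/d\})$. They therefore fill an area $O(\delta|\ln\delta|)$. By the Schwarz inequality, $4\le\Gamma\oint dl/|\nabla\Psi_\delta|$, so their contribution to $m$ is at most half that area.

*(iii)* All open streamlines lie in the set $|f\cos\pi x|\le\delta$. It has area $O(\delta^{1/2})$, and on it $(\partial_z\Psi_\delta)^2=O(\delta)$. The coarea formula gives $\int\Gamma_h\,ds=O(\delta^{1/2})$. Together with (i), this yields $1-\rho=O(\delta^{1/2})$.

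*(iv)* For $|s|<1/4$, the part of the streamline with $\cos\pi x\ge1/2$ has $z\le s$ and $f\le2\delta$. It therefore runs along the lower plate, where $s-z>1/5$ and thus $f\asymp\delta$. On this part $\partial_z\Psi_\delta\asymp\delta^{1/2}$, so $\Gamma_h\ge\text{const}\cdot\delta^{1/2}$. Also $\Gamma$ is bounded, since Gauss's theorem gives

$$\Gamma=2\delta+\iint_{\rm below}\nabla^2\Psi_\delta\,dx\,dz .\tag{12}$$

Altogether $1-\rho\asymp\delta^{1/2}$ and $m=O(\delta|\ln\delta|)$. By (6), $F_\delta=\mathcal N(U_0,0)+O(\delta|\ln\delta|)$. Let $\alpha=\|\mathcal N(U_0,0)\|_*^2$, which is the cubic coefficient of the pure fluid [12] up to normalization. Then

$$H=H_*-(\alpha-\mu)(1-\rho)+O(\delta|\ln\delta|),\qquad H_*=\alpha+\mu .\tag{13}$$

For every $\sigma$, the slow waves thus approach their end point from below if $\mu<\alpha$, and from above if $\mu>\alpha$. Both $v/v_H$ and $M$ tend to zero there.

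For the fast waves, $\eta=1/\delta\to0$, all streamlines are open. The functions $\rho$, $m$, and $H$ are smooth in $\eta$. They are also even, because $\eta\to-\eta$ is a shift by half a wavelength. Define

$$g=\pi^2f-f'',\qquad\gamma=\tfrac12fg,\qquad\beta=\frac{\int fg}{\int f^2},\qquad b_1=\frac{\int f^2\gamma}{\int f^2},\qquad b_2=\frac{\int\gamma^2}{\int\gamma}.$$

The streamlines are $z=s-\eta f(s)\cos\pi x+O(\eta^2)$, so (12) gives $\Gamma/2\delta=1+\eta^2\gamma(s)+O(\eta^4)$. The remainder integrates to zero, since

$$\int\frac{\Gamma}{2\delta}\,ds=\eta^2\langle|\nabla\Psi_\delta|^2\rangle=1+\eta^2\!\int\!\gamma$$

holds exactly. With $s=z+\eta f\cos\pi x$ and $G_0=\beta/\pi^2$ it follows that

$$c_\delta=s-\eta^2\!\int_0^s\!\gamma+O(\eta^4),\qquad\rho=W\eta^2[1-b_1\eta^2+O(\eta^4)],\tag{14}$$
$$\frac{1-m}\rho=G_0[1-(b_2-b_1)\eta^2+O(\eta^4)].\tag{15}$$

Hence $v/v_H\to1$, $M\to1$, and

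$$H=H_{osc}+H_2\eta^2+O(\eta^4).$$

The two ends can be brought to the same height by varying $L/|\psi|$. This produces the coexistence.

**Result 2.** *There is a $\sigma_0>0$ such that for every $0<\sigma<\sigma_0$ and every $K>1$ there is an open interval of ratios $\ell=L/|\psi|$, contained in $(0.07,0.2)$, with the following property. For each $\ell$ in it and all sufficiently small $|\psi|$, Eqs. (1) have at least three different right-traveling TWs at every Rayleigh number of an open interval. One of them is more than $K$ times as fast as another.*

To prove this we evaluate the coefficients at small $\sigma$. The functional $\sigma F_\delta$ is affine in $\sigma$, and $Q$ does not depend on $\sigma$. At fixed $\bar\mu=2\sigma^2\mu$, the products of $2\sigma^2$ with $\alpha$, $H_*$, $H_{osc}$, and $H_2$ are therefore polynomials in $\sigma$. We mark their values at $\sigma=0$ by a bar.

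At $\sigma=0$, the force $\sigma F_\delta$ acts on the velocity only, and $\sigma\tau=\beta W$. By (14), its source term in the vorticity equation is

$$\{\Psi_\delta,\nabla^2\Psi_\delta\}-\frac{\beta W}\rho\partial_xc_\delta=\pi\delta\,(p+\eta^2q)\sin\pi x+\frac\pi2\,j\sin2\pi x+\dots,$$
$$p=\beta f-g,\qquad q=\beta f(b_1-\gamma),\qquad j=fg'-f'g .$$

The omitted terms are $O(\eta^3)$ in the first harmonic and $O(\eta^2)$ in the others.

Minimizing $Q$ over $\theta$ leaves, in the $n$th harmonic, the operator

$$\mathcal L_n=(n^2\pi^2-\partial_z^2)^2-R_0n^2\pi^2(n^2\pi^2-\partial_z^2)^{-1}.$$

It acts on clamped functions, $h=h'=0$ at the plates, and the inverse in it has Dirichlet conditions. Both $p$ and $q$ are orthogonal to the null vector $f$ of $\mathcal L_1$. With $[p,q]=\int p\,\mathcal L_1^{-1}q$ we find

$$\bar\alpha=\frac{\pi^2}4\int j\,\mathcal L_2^{-1}j,\qquad\bar H_*=\bar\alpha+\bar\mu,\qquad\bar H_{osc}=\pi^2W[p,p]+\bar\mu G_0,$$
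$$\bar H_2=W\big(\bar\alpha+2\pi^2[p,q]-\pi^2b_1[p,p]\big)-\bar\mu G_0(b_2-b_1).$$

The two ends have equal height at

$$\bar\mu_0=\frac{\bar\alpha-\pi^2W[p,p]}{G_0-1}.$$

At this value, with $\kappa=G_0(b_2-b_1)/(G_0-1)$,

$$\bar H_2/W=\pi^2\big(2[p,q]-(b_1-\kappa)[p,p]\big)-(\kappa/W-1)\,\bar\alpha .\tag{16}$$

These constants involve only the linear problem of the pure fluid. Note [13] proves that

$$W=1.8923\pm0.0004,\qquad G_0=2.210\pm0.001,\qquad b_1<8.44,\qquad2.04<\kappa<2.12,$$
$$0\le[p,p]<0.00196,\qquad[p,q]>0.0135,\qquad0.21<\bar\alpha<0.47 .\tag{17}$$

Consequently $0<\bar\mu_0<\bar\alpha$, and the right side of (16) exceeds $0.142-0.057>0$. The corresponding ratio $\ell_0=R_0\bar\mu_0/(2\beta^2W^2)$ lies in $(0.07,0.2)$.

These strict inequalities persist for $\sigma$ below some $\sigma_0$. For such $\sigma$ there is thus a $\mu_0\in(0,\alpha)$ at which $H_{osc}=H_*$ and $H_2>0$. The curve leaves the Hopf end above this common level and, by (13), reaches the slow end from below. Choose $\delta_1$ so small and $\delta_2$ so large that

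$$H(\delta_1)<H_*<H(\delta_2),$$

and that the limit of $v/v_H$ in (9) is below $1/(3K)$ for $\delta\le\delta_1$ and above $1/2$ for $\delta\ge\delta_2$.

Now lower $\mu$ slightly. Since $\partial_\mu(H_{osc}-H_*)=G_0-1>0$, we obtain

$$H(\delta_1)<H_{osc}<H_*<H(\delta_2).$$

Take a closed interval of levels inside $(H_{osc},H_*)$. There are $\delta_0<\delta_1$ and $\delta_3>\delta_2$ such that $H$ lies above this interval at $\delta_0$ and $\delta_2$, and below it at $\delta_1$ and $\delta_3$.

Apply Result 1 on $[\delta_0,\delta_1]$, $[\delta_1,\delta_2]$, and $[\delta_2,\delta_3]$. By (8) and connectedness, each of the three solution sets attains every corresponding Rayleigh number at an interior value of $\delta$. The three waves have different $\delta$, so they are not translates of each other. The third is more than $K$ times as fast as the first. This proves Result 2.

The mechanism can be read off from (16), whose only positive term is $2\pi^2[p,q]$. Mixing first weakens the concentration gradient near the midplane. The solutal buoyancy then fits the roll less well and drives damped velocity modes, which costs additional heating. A velocity field truncated to one mode, as is appropriate for $\sigma\gtrsim1$ [5,7], does not contain this effect.

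We finally turn to the scaling relations. The limits (9) contain none of $\psi$, $L$, and $\sigma$. Flow intensity, frequency ratio $\omega/\omega_H=v/v_H$, and mixing number therefore lie on one universal curve, however the bifurcation diagram is folded. In particular, $\langle w^2\rangle/v_H^2$ is the mean vertical share of the circulation on open streamlines. It tends to 1 at the slow end.

At the fast end, (14) and the integrals in note [13] give

$$\frac{1-M}{1-\omega/\omega_H}\to\frac{3\int(1-4z^2)\gamma-6\int f^2}{b_1}=1.15\pm0.01 .\tag{18}$$

A straight line between the two ends would give 1. The linear law of Refs. [4,5] is thus not exact in this limit.

To summarize, the TW branch at weak Soret coupling and small Lewis number is given by (7)–(9). At small Prandtl number it carries slow, intermediate, and fast waves at the same Rayleigh number, for arbitrarily small $|\psi|$. Two questions remain open. First, the slow and fast waves lie on sections of the branch that bend forward overall, as the stable waves of Ref. [4] do, but we have not proved their stability. Second, the proof gives no numerical value for $\sigma_0$ or for the admissible size of $|\psi|$. Liquid metal mixtures, in which both $\sigma$ and $L$ are small, are the natural candidates for a test. We suggest looking just above the Hopf threshold, with $|\psi|$ between $5L$ and $15L$.

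---

[1] M. C. Cross and P. C. Hohenberg, Rev. Mod. Phys. **65**, 851 (1993).

[2] R. W. Walden, P. Kolodner, A. Passner, and C. M. Surko, Phys. Rev. Lett. **55**, 496 (1985).

[3] W. Barten, M. Lücke, M. Kamps, and R. Schmitz, Phys. Rev. E **51**, 5636 (1995).

[4] St. Hollinger, P. Büchel, and M. Lücke, Phys. Rev. Lett. **78**, 235 (1997); patt-sol/9701002.

[5] St. Hollinger and M. Lücke, Phys. Rev. E **57**, 4238 (1998); patt-sol/9805001.

[6] W. Schöpf and W. Zimmermann, Phys. Rev. E **47**, 1739 (1993).

[7] St. Hollinger, M. Lücke, and H. W. Müller, Phys. Rev. E **57**, 4250 (1998); patt-sol/9805003.

[8] D. Bensimon, A. Pumir, and B. I. Shraiman, J. Phys. France **50**, 3089 (1989).

[9] G. K. Batchelor, J. Fluid Mech. **1**, 177 (1956); P. B. Rhines and W. R. Young, *ibid.* **133**, 133 (1983).

[10] S. Chandrasekhar, *Hydrodynamic and Hydromagnetic Stability* (Oxford, 1961), Chap. II; V. I. Yudovich, J. Appl. Math. Mech. **30**, 1193 (1966). Of the numerical value we use only $1707<R_0<1709$.

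[11] J. Leray and J. Schauder, Ann. Sci. Éc. Norm. Supér. **51**, 45 (1934); F. E. Browder, Summa Brasil. Math. **4**, 183 (1960).

[12] A. Schlüter, D. Lortz, and F. Busse, J. Fluid Mech. **23**, 129 (1965).

[13] *Proof of (17).* We approximate $f$ by a polynomial in $y=1-4z^2$ and bound the error. The polynomial integrals were evaluated by hand from

$$\int y^n=\frac{(2n)!!}{(2n+1)!!},\qquad(y^n)''=16n(n-1)y^{n-2}-8n(2n-1)y^{n-1}.$$

Let $\|\cdot\|$ be the $L^2$ norm, $\Lambda=\pi^2-\partial_z^2$, and $|h|=\|\Lambda h\|$. For clamped $h$ one has $\|h''\|\le|h|$. Let $\mathcal E$ be the space of even clamped functions that are $|\cdot|$-orthogonal to $f$. By the min–max principle, the second even threshold is at least its free-slip value $1000\pi^4$. On $\mathcal E$ this gives the first of the bounds

$$\int h\Lambda^{-1}h\le\frac{|h|^2}{(10\pi^2)^3},\qquad\|h\|\le\frac{|h|}{10\pi^2},\qquad\|\Lambda^{-1}h\|\le\frac{|h|}{4356}.\tag{19}$$

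The other two follow from Hölder's inequality and from $\Lambda\ge2\pi^2$.

*(a) The marginal mode.* Take

$$\tilde f=y^2-0.0416y^3+0.011y^4,\qquad\Theta=518.35y+129.74y^2+117.25y^3-5.97y^4 .$$

Normalize $f$ so that $e=\tilde f-f\in\mathcal E$. One finds $\Lambda^2\tilde f-\Theta=Z''$, where, in Legendre polynomials of $2z$ and with rounded coefficients,

$$Z=10^{-3}(-2.8P_2-0.8P_4-1.3P_6+4.9P_8+0.1P_{10}),\qquad\|Z\|<0.002 .$$

The polynomial $S=\Lambda\Theta-1708\pi^2\tilde f\simeq-4.9P_8$ has norm below 6. By (19),

$$0.98|e|^2\le\int e\,(\Lambda^2-1708\pi^2\Lambda^{-1})\tilde f=\int(Ze''+S\Lambda^{-1}e)\le0.0034|e| .$$

So $|e|<0.004$ and $\|e\|<4.1\times10^{-5}$. Interpolation gives $\|e'\|<4.1\times10^{-4}$ and $\|e\|_\infty<1.3\times10^{-4}$.

*(b) Integrals.* Tildes denote quantities formed from $\tilde f$. We have $\|\tilde f\|_\infty=0.9694$, $\|\tilde f'\|_\infty<3$, $\|\tilde g\|_\infty=32$, and $\|\tilde g\|<18$. Hence $\|fg-\tilde f\tilde g\|<0.0053$. With $Y=ff''-f'^2$, the Schwarz inequality gives the following errors.

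| Quantity | Value for $\tilde f$ | Error at most |
|---|---|---|
| $\int f^2$ | 0.383451 | 0.00006 |
| $\int fg$ | 8.36395 | 0.0015 |
| $\int f^3g$ | 6.46498 | 0.005 |
| $\int f^2g^2$ | 160.095 | 0.14 |
| $\int yfg$ | 8.0113 | 0.006 |
| $\Vert Y-\int Y\Vert$ | 5.074 | 0.01 |
| $\int Y\,(2zy^2)'$ | −5.433 | 0.013 |

Thus $\beta=21.812\pm0.008$, $b_1=8.430\pm0.008$, and $b_2=9.571\pm0.011$. The first line of (17) follows.

*(c) The second harmonic.* Note that $j=-Y'$. For odd clamped $h$, a sine series gives

$$\int h\mathcal L_2h\ge\Big(16\pi^2-\frac{R_0}{8\pi^2}\Big)\|h'\|^2\ge136\|h'\|^2 .$$

Hence $\bar\alpha\le(\pi^2/4)\,5.084^2/136<0.47$. The trial function $h=2zy^2$ has $\int h\mathcal L_2h<332.2$. Hence $\bar\alpha\ge(\pi^2/4)\,5.42^2/332.2>0.21$.

*(d) The first harmonic.* Let $\xi_p$ and $\xi_q$ be the clamped solutions of $\Lambda^2\xi_p=p$ and $\Lambda^2\xi_q=q$. Both lie in $\mathcal E$. By (19) and a Neumann series,

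$$[p,p]\le1.018\,|\xi_p|^2,\qquad[p,q]\ge\int p\,\xi_q-0.018\,|\xi_p||\xi_q| .$$

Since $f^2<0.94$, we have $\|q\|^2=\beta^2(\tfrac14\int f^4g^2-b_1^2\int f^2)<71^2$. Therefore $|\xi_q|<0.72$.

Now take

$$\tilde\xi=10^{-3}(4.435y^2-5.736y^3+0.862y^4).$$

It has $|\tilde\xi|<0.04355$, $\|\tilde\xi\|<4\times10^{-4}$, and $\int\tilde\xi\tilde q>0.01444$. Its residual is $\tilde p-\Lambda^2\tilde\xi=Z_1''$, with $Z_1\simeq5.4\times10^{-4}P_8$ and $\|Z_1\|<1.4\times10^{-4}$. Parts (a) and (b) give $\|p-\tilde p\|<0.01$ and $\|q-\tilde q\|<0.25$. For $h\in\mathcal E$ it follows that

$$\Big|\int(p-\Lambda^2\tilde\xi)\,h\Big|\le2.5\times10^{-4}\,|h| .$$

The choice $h=\xi_p$ gives $|\xi_p|\le0.0438$, and so $[p,p]<0.00196$. The choice $h=\xi_q$ gives

$$[p,q]\ge0.01444-0.0001-0.00018-0.00057>0.0135 .$$
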